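\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sn}{\mathsf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\title{\Large Adiabatic limits of closed orbits for the\\
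abelian Higgs model on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the hyperbolic abelian Higgs model at critical coupling on the round
two-sphere. It is an infinite-dimensional Newtonian system $\ddot u+V'(u)=0$,
whose minima form, modulo gauge, the moduli space of $N$ vortices. We prove
that every closed geodesic of the moduli space which is non-degenerate up to
symmetries is the adiabatic limit of smooth time-periodic solutions, for all
periods outside a set of finite measure. We verify the hypothesis in examples
for every $N$. In particular, there are periodic solutions which follow $N$
vortices colliding alternately at the two poles and scattering each time
through the angle $\pi/N$.
\end{abstract}

\section{Introduction}

Let $E$ be a Hermitian line bundle of degree $N\geq1$ over the round unit
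sphere $S^2$, and let $\nabla$ be a unitary connection on $E$ with constant
curvature. A configuration $u=(A,\phi)$ consists of a real one-form $A$ and a
section $\phi$ of $E$. We write $D_A=\nabla-iA$, we denote by $F_A$ the real
curvature form of $D_A$, and by $(\cdot,\cdot)$ the pointwise real scalar
product. The energy of the abelian Higgs model at critical coupling is
$$
V(u)=\frac12\int_{S^2}\Big(|F_A|^2+|D_A\phi|^2+\frac14(\tau-|\phi|^2)^2\Big).
$$
A sphere of any radius reduces to this case by scaling. Throughout we assume
$\tau>N$. The minimizers of $V$ are called vortices. Modulo gauge they form a
compact manifold $M\simeq\mathbb{CP}^N$, parametrized by the $N$ zeros of
$\phi$ and endowed with the $L^2$ metric.

With a further real function $A_0$, and with $D_t=\partial_t-iA_0$, the periodic
problem for the equations of motion reads
\begin{equation}\tag{$T$}\label{T}
\begin{cases}
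\partial_t(\dot A-dA_0)+d^*F_A=(i\phi,D_A\phi);\\[2pt]
D_t^2\phi+D_A^*D_A\phi=\frac12(\tau-|\phi|^2)\phi;\\[2pt]
d^*(\dot A-dA_0)+(i\phi,D_t\phi)=0;\\[2pt]
A_0,\ A,\ \phi\ \text{ are $T$-periodic in time.}
\end{cases}
\end{equation}
In the gauge $A_0=0$ the first two equations become $\ddot u+V'(u)=0$, and the
third is a constraint preserved by the flow.

Manton \cite{man} proposed that the slow motions of such a field theory follow
geodesics on the moduli space; see also \cite{uh}. For the initial value
problem, on bounded intervals of the slow time, this has been justified for
vortices in \cite{st1} and for vortex filaments in \cite{gj}. Such results do
not tell whether a \emph{closed} geodesic comes from \emph{periodic} solutions.

Malchiodi \cite{mal} studied the latter question for a potential on $\R^n$ with
a non-degenerate critical hypersurface. When the hypersurface consists of
maxima, he obtained periodic orbits for all large periods. When it consists of
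minima, the slow motion resonates with the normal oscillations, and he obtained
a sequence of periods, assuming that the normal frequency is constant and the
third normal derivative is small. See also \cite{sz} for periodic orbits of
strongly constrained Hamiltonian systems. For problem \eqref{T}, Stuart
\cite{st2} constructed solutions in which the vortices rotate rigidly, and so
are stationary in a rotating frame. To our knowledge, no periodic solutions
have been constructed near a closed geodesic along which the vortex
configuration changes its shape. Here $M$ is a manifold of minima with
infinitely many normal frequencies, all of which vary along the geodesic.

Our first result treats geodesics which are non-degenerate up to symmetries, in
the sense of Definition \ref{d:nd}. We set $\T=\R/2\pi\Z$.

\begin{Theorem}\label{t:main}
Let $\gamma:\T\to M$ be a non-degenerate closed geodesic, and let $u_0$ be the
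loop of vortices over $\gamma$ which appears in Definition \ref{d:nd}. There is
a set $\mathcal E\subset(0,\infty)$ with
$$
\meas\big(\mathcal E\cap[T,\infty)\big)=O(T^{-p})\qquad\text{for every }p,
$$
such that
\begin{description}
\item{(i)} for each $T\notin\mathcal E$ problem \eqref{T} has a smooth solution
$(A_{0,T},u_T)$;
\item{(ii)} as $T\to\infty$ outside $\mathcal E$, we have
$u_T(Tt/2\pi)=u_0(t)+O(T^{-2})$ in $C^k(\T\times S^2)$, for every $k$.
\end{description}
\end{Theorem}

The second result has no non-degeneracy assumption.

\begin{Theorem}\label{t:sym}
Let $\Gamma_0\subset O(3)$ be a finite group of order $2N$ generated by
reflections, let $\Gamma_0^+$ be its subgroup of rotations, and let
$\mathcal C\subset S^2$ be a fundamental chamber. As $x$ runs along
$\partial\mathcal C$, the vortex with zeros at the $N$ points $gx$,
$g\in\Gamma_0^+$, describes a closed geodesic of $M$. For every $\tau>N$ the
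conclusions of Theorem \ref{t:main} hold for this geodesic, traversed twice.
\end{Theorem}

\begin{Remark}
(a) If $\mathcal C$ is a lune of angle $\pi/N$, $N\geq2$, the vortices move along
$N$ meridians, collide at a pole, leave it along the bisecting meridians,
collide at the other pole, and so on. For $N=2$ this is the right angle
scattering of \cite{ru}, repeated forever. The Platonic groups give motions of
$12$, $24$ and $60$ vortices. For $N\geq 2$ and $T$ large, none of these
solutions is a rigid rotation.

(b) The proof uses the round metric of $S^2$ in an essential way. We do not treat
other surfaces or degenerate geodesics, and we make no claim about the periods
in $\mathcal E$.
\end{Remark}

Problem \eqref{T} has small divisors. The theory of periodic solutions of wave
equations initiated in \cite{cw,bo}, and developed on tori, Zoll manifolds and
homogeneous spaces in \cite{bb,bbp,bcp}, deals with small perturbations which
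contain no derivatives. It relies on the separation of the resonant Fourier
modes. Small spherically symmetric periodic solutions of a Yang--Mills equation
are constructed in \cite{cs}. In our case the solution is not small, and the
connection enters the linearized equation through a term of first order. This
term is as large as the gaps between the eigenvalues of the Laplacian, so that
the resonant modes need not be separated.

We use a Newton scheme which requires, at each step, only that the correction be
negligible on one thin wall in Fourier space. Across the wall, the first order
term is averaged along the great circles. What remains is a coupling among three
fields of charges $1$, $-1$ and $0$. The main point is that, for these charges,
the unknown averaged connection cancels from the resonance relations. The
coupling can therefore be removed under arithmetic conditions on the period
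alone (Lemma \ref{l:wall}). Several of the tools are classical. We exclude
resonances by following eigenvalues, as in \cite{mm,bb}. The averaging goes back
to \cite{we}, and to \cite{bgmr} for time-dependent operators. The passage from
local estimates to decay is in the spirit of \cite{fs}. The use of finite
symmetry groups to find geodesics is standard, see \cite{ms}.

Section 2 fixes the notation and recalls the facts on vortices that we need.
In Section 3 we construct approximate solutions of any order. Section 4 is the
study of the linearized equation. Theorems \ref{t:main} and \ref{t:sym} are
proved in Sections 5 and 6.

\section{Notations and Preliminaries}

Variations of $u=(A,\phi)$ are sections $h=(a,\psi)$ of $T^*S^2\oplus E$. We call
$\psi$ the Higgs component of $h$. Gauge transformations act by
$u\mapsto(A+d\xi,e^{i\xi}\phi)$, and we set
$$
\cD\xi=(d\xi,i\xi\phi),\qquad \cD^*h=d^*a+(i\phi,\psi).
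$$
If $\phi\not\equiv0$ we also define
$$
G=(\cD^*\cD)^{-1}=(d^*d+|\phi|^2)^{-1},\qquad P^\perp=\cD G\cD^*,\qquad
P=1-P^\perp .
$$
Thus $P$ is the orthogonal projection onto $\ker\cD^*$, whose elements are called
\emph{horizontal}. All these operators depend on $u$. In the quadratic forms of
$V''(u)$ and $\cD\cD^*$, the terms of first order which couple $a$ and $\psi$ are
$\mp2\int d^*a\,(i\phi,\psi)$. Hence
\begin{equation}\label{H}
\cH:=V''(u)+\cD\cD^*=\mathrm{diag}\,(d^*d+dd^*,\,D_A^*D_A)+w,
\end{equation}
where $w$ is a symmetric bundle map, polynomial in $\phi$ and $D_A\phi$.

The following facts are well known, see \cite{br,gp} and \cite[Chapter 7]{ms}.

\begin{Proposition}\label{p:vor}
Let $\tau>N$. The vortices are the solutions of
$\bar\partial_A\phi=0$, $*F_A=\frac12(\tau-|\phi|^2)$. Their gauge classes
correspond bijectively, through the zeros of $\phi$, to the effective divisors of
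degree $N$. The vortices with $d^*A=0$ form a smooth circle bundle $\hat M$ over
$M$. At a vortex, $\ker V''(u)$ is the space of solutions of the linearized vortex
equations, and it consists of the tangent vectors to smooth families of vortices.
\end{Proposition}

In particular, at a vortex, $\ker\cH=\ker V''\cap\ker\cD^*$ is identified with the
tangent space of $M$, and the $L^2$ product on it defines the metric of $M$.

By a \emph{symmetry} we mean an isometry of $E$ which preserves $\nabla$, covers an
element of $O(3)$, and is complex linear over rotations and antilinear otherwise.
Every element of $O(3)$ is covered by a symmetry, unique up to a constant phase.
Symmetries act linearly on configurations, with a change of sign of $A$ in the
antilinear case. They preserve $V$ and act isometrically on $M$, by moving the
zeros. The group $SU(2)$ acts by symmetries.

\begin{Definition}\label{d:nd}
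A non-constant closed geodesic $\gamma:\T\to M$ is \emph{non-degenerate} if there
are a finite group $\Gamma$ of symmetries, possibly trivial, and a smooth loop
$u_0$ of $\Gamma$-invariant vortices over $\gamma$, with the following property.
Every $\Gamma$-invariant periodic Jacobi field along $\gamma$ is the sum of a
multiple of $\dot\gamma$ and of the restriction of an infinitesimal rotation.
\end{Definition}

For trivial $\Gamma$ a loop $u_0$ always exists, and the condition says that the
only periodic Jacobi fields are those forced by the symmetries of the problem.

\medskip\noindent
\textbf{The rescaled problem.}
Set $\omega=2\pi/T$ and $\e=\omega^2$, and rescale time so that the period is
$2\pi$. For a loop $u$ we solve the third equation of \eqref{T} by setting
$$
A_0=G\cD^*\dot u,\qquad\text{so that}\qquad P\dot u=(\dot A-dA_0,\,D_t\phi).
$$
We write $D_th=(\dot a,\dot\psi-iA_0\psi)$. If $u$ is a $2\pi$-periodic solution of
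\begin{equation}\tag{$P_\e$}\label{Pe}
\e D_tP\dot u+V'(u)=0,
\end{equation}
then $(\omega A_0(\omega t),u(\omega t))$ solves \eqref{T}. From now on
$\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\T\times S^2)$, $H^k$ is the
Sobolev space on $\T\times S^2$, and $|\cdot|_k$ is the norm of
$C^k(\T\times S^2)$. The left hand side of \eqref{Pe} is the gradient of
$\int_\T V(u)-\frac\e2\|P\dot u\|^2$. This functional is invariant under
time-dependent gauge transformations and under the group
$$
\G=\T\times SU(2)
$$
of time shifts and rotations.

\medskip\noindent
\textbf{Fourier decomposition.}
Define a positive operator $\Lambda$ by
$$
\Lambda^2=d^*d+dd^*+\tfrac14\quad\text{on forms},\qquad
\Lambda^2=\nabla^*\nabla+\tfrac14(N^2+1)\quad\text{on }E .
$$
Then $\Lambda^2-\frac14$ is the Casimir operator of $SU(2)$, so $\Lambda=j+\frac12$
on the component of spin $j$. Its eigenvalues $\lambda$ lie in $\frac12\Z$ and
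have multiplicity $O(\lambda)$.

When needed we complexify $T^*S^2\oplus E$ into
$T^*_{\mathbb C}S^2\oplus E\oplus\bar E$. We denote by $Q$ the operator equal to
$0,1,-1$ on the three summands. The complex structure of $E$ then becomes $iQ$.
Let $\sn=-i\partial_t$. A \emph{site} is a pair $z=(n,\lambda)$, and $\pi_z$ is the
projection onto $\{\sn=n,\ \Lambda=\lambda\}$. Distances between sites are measured
by $|z|=\max(|n|,|\lambda|)$. We set $\Pi_R=\sum_{|z|\le R}\pi_z$. Its image has
dimension $O(R^3)$, and on it
\begin{equation}\label{bern}
|h|_k\le C_kR^{k+2}\|h\| .
\end{equation}
An operator $X$ has \emph{range} $\rho$ if $\pi_zX\pi_{z'}=0$ whenever
$|z-z'|>\rho$.

\section{Approximate solutions near a non-degenerate geodesic}

In this section we remove the degeneracy due to $\G$ by a penalization, and we
solve the resulting equation to all orders in $\e$. We fix $\gamma$, $\Gamma$ and
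$u_0$ as in Definition \ref{d:nd}, and ``invariant'' will mean $\Gamma$-invariant.
A \emph{tangent loop} is a smooth $\eta$ with $\eta(t)\in\ker\cH(u_0(t))$ for all
$t$. Let $J\eta=\nabla_t^2\eta+\mathrm{Rm}(\eta,\dot\gamma)\dot\gamma$ be the Jacobi
operator of $M$, acting on tangent loops.

Let $\zeta_1,\dots,\zeta_l$ be a basis of the invariant tangent loops in $\ker J$.
By hypothesis there are generators $Z_j$ of $\G$ such that $Z_ju_0-\zeta_j$ is
of the form $\cD\xi_j$.

A vector $(a,\psi)\in\ker\cH$ with $da=0$ must vanish. Indeed, subtracting some
$\cD\xi$ we obtain a solution $(0,\psi')$ of the linearized vortex equations. Away
from the zeros of $\phi$ the function $\psi'/\phi$ is holomorphic and purely
imaginary, hence constant. So $(a,\psi)$ is in the image of $\cD$, and it is also
horizontal.

It follows that the coclosed parts of the one-form components of the $\zeta_j$ are
linearly independent. In their span we can choose smooth invariant loops $e_i$,
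with zero Higgs component, such that $\la e_i,\zeta_j\ra=\delta_{ij}$. Note that
$\cD^*e_i=0$ at every $u$. We define
$$
Kh=\sum_i\la h,e_i\ra e_i,\qquad \cN(u)=D_tP\dot u+K(u-u_0),\qquad
\cF(\e,u)=V'(u)+\e\cN(u).
$$
The map $\cN$ is the gradient of the gauge invariant functional
$$
\Phi(u)=-\tfrac12\|P\dot u\|^2+\tfrac12\la K(u-u_0),u-u_0\ra .
$$
Therefore, for every loop $u$,
\begin{equation}\label{noether}
\cD^*\cF(\e,u)=0 .
\end{equation}

\begin{Lemma}\label{l:pen}
If $\e>0$, $u$ is smooth, $|u-u_0|_1$ is small and $\cF(\e,u)=0$, then $u$ solves
\eqref{Pe}.
\end{Lemma}

\begin{proof}
By $\G$-invariance the left hand side of \eqref{Pe} is orthogonal to $Z_ju$. Hence
$\sum_i\la u-u_0,e_i\ra\la e_i,Z_ju\ra=0$ for all $j$. The matrix
$\la e_i,Z_ju\ra$ is close to the identity, so $K(u-u_0)=0$.
\end{proof}

Let $\cJ\eta$ be the sum of $J\eta$ and of the projection of $K\eta$ onto the
tangent loops. The operator $\cJ$ is bijective on invariant tangent loops. Indeed,
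if $\cJ\eta=0$, pairing with $\zeta_j$ gives $\la\eta,e_j\ra=0$. Then $J\eta=0$ and
so $\eta=0$. Since $\cJ$ is a self-adjoint ordinary differential operator plus a
symmetric smoothing term, it is also onto.

\begin{Lemma}\label{l:formal}
There are smooth invariant loops $u_1,u_2,\dots$ such that, for every $q\geq1$,
$$
\cF\Big(\e,\sum_{j=0}^q\e^ju_j\Big)=O(\e^{q+1}).
$$
Moreover, for all tangent loops $\eta,\zeta$,
\begin{equation}\label{jac}
\cF'(\e,u_0+\e u_1)\eta=O(\e),\qquad
\la\cF'(\e,u_0+\e u_1)\eta,\zeta\ra=\e\la\cJ\eta,\zeta\ra+O(\e^2).
\end{equation}
\end{Lemma}

\begin{proof}
All derivatives of $V$ and $\cN$ below are taken at $u_0$. On the orthogonal
complement of its kernel, $V''$ coincides with the elliptic operator $\cH$, whose
kernel has constant dimension along $u_0$. So the equation $V''y=c$ has a smooth
solution whenever $c$ is smooth, horizontal and orthogonal to the tangent loops.
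The solution can be taken invariant if $c$ is.

Since $\gamma$ is a geodesic, $u_0$ is critical for the restriction of $\Phi$ to
loops of vortices. Hence we can choose $u_1$ with $V''u_1=-\cN(u_0)$. Put
$\mathcal L=\cN'+V'''[u_1,\cdot\,]$. Given tangent loops $\eta,\zeta$, take a
two-parameter family of loops of vortices through $u_0$ with first derivatives
$\eta,\zeta$, and let $y$ be its mixed second derivative. Differentiating
$V'(u)=0$ twice we get $V''y+V'''[\eta,\zeta]=0$. By the second variation formula
the mixed derivative of $\Phi$ is $\la\cJ\eta,\zeta\ra$. Thus
$$
\la\cJ\eta,\zeta\ra=\la\cN'\eta,\zeta\ra+\la\cN(u_0),y\ra
=\la\cN'\eta,\zeta\ra-\la u_1,V''y\ra=\la\mathcal L\eta,\zeta\ra .
$$
This proves \eqref{jac}, for any solution $u_1$ of $V''u_1=-\cN(u_0)$. We also see
that $V'''[\eta,\zeta]=-V''y$ is orthogonal to all tangent loops.

Suppose that $u_1,\dots,u_q$ make the coefficients of $\e,\dots,\e^q$ in $\cF$
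vanish, and let $c$ be the coefficient of $\e^{q+1}$. Adding an invariant tangent
loop $\eta$ to $u_q$ does not affect the lower coefficients. It adds
$\mathcal L\eta$ to $c$, together with $\frac12V'''[\eta,\eta]$ if $q=1$. Since
$\cJ$ is onto, we can choose $\eta$ so that the new $c$ is orthogonal to the
tangent loops. By \eqref{noether} it is horizontal. We then take $u_{q+1}$ with
$V''u_{q+1}=-c$. Each $u_q$ is modified only once, so the construction yields the
required sequence.
\end{proof}

\section{About the linearized equation}

The aim of this section is Proposition \ref{p:inv}, which provides an approximate
inverse of the linearization for most values of $\e$.

\subsection{Structure of the operator}

We work in the $\G$-invariant set of loops
$$
\cO=\big\{u:\ |u|_4<C_0,\ \ \min_t\|\phi(t)\|_{L^2(S^2)}>1/C_0\big\},
$$
where $C_0$ is so large that $u_0\in\cO$. On $\cO$ the operator $G$ is uniformly
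bounded from $H^k(S^2)$ to $H^{k+2}(S^2)$ for $-1\le k\le2$. Define
$$
Bh=(iD_t\phi,\psi),\qquad \hat L=\e D_t^2+\cH+4\e B^*GB+\e K,\qquad
L=P\hat LP+P^\perp\hat LP^\perp .
$$
The operator $L=L(\e,u)$ is symmetric and commutes with $P$. Its horizontal block
is the linearization of $\cF$. The other block is added only to obtain an operator
on a fixed space which is elliptic in the space variables.

\begin{Lemma}\label{l:str}
Let $u\in\cO$ and $0\le\e\le1$.
\begin{description}
\item{(i)} If $h$ is horizontal, then $P\cF'(\e,u)h=Lh$ and
$\|P^\perp\cF'(\e,u)h\|\le C|h|_0\|\cF(\e,u)\|$.
\item{(ii)} We have
\begin{equation}\label{Lexp}
L=\e D_t^2+\cH+4\e B^*GB+\e K-Y-Y^*,\qquad Y=\cD G(\e Y_1\partial_t+Y_0),
\end{equation}
where $Y_0(t)$, $Y_1(t)$ and $\dot Y_1(t)$ are bounded operators on $L^2(S^2)$
depending smoothly on $(\e,u)$.
\end{description}
\end{Lemma}

\begin{proof}
We use the identities
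$$
\partial_t\cD^*h=\cD^*D_th+Bh,\qquad D_t\cD\xi=\cD\dot\xi+B^*\xi .
$$
Let $a_0$ be the variation of $A_0$ in the direction $h$. The variation of
$P\dot u$ is $D_th-\cD a_0$. Varying $\cD^*P\dot u=0$ we find
$\cD^*\cD a_0=\cD^*D_th-Bh$. For horizontal $h$ this gives $a_0=-2GBh$. The
variation of $D_tP\dot u$ is then
$$
D_t(D_th-\cD a_0)-B^*a_0=D_t^2h+4B^*GBh-\cD\dot a_0 .
$$
Since $P\cD=0$, the first part of (i) follows. For the second, we differentiate
\eqref{noether} and obtain $\cD^*\cF'h=-(i\psi,\cF_\phi)$, where $\cF_\phi$ is the
Higgs component of $\cF$.

For (ii), note that $L=\hat L-Y-Y^*$ with $Y=P^\perp\hat LP=\cD G\,\cD^*\hat LP$.
We have $\cD^*K=0$ and, for horizontal $h$,
$$
\cD^*D_t^2h=-2BD_th-(iD_t^2\phi,\psi),\qquad \cD^*\cH h=-(i\psi,V'(u)_\phi).
$$
The operators $\cD^*B^*$ and $[D_t,P]$ are bounded. Hence $Y$ has the stated form,
with $Y_1=-2BP$.
\end{proof}

It follows that $\cF$, $L$ and $P$ are smooth maps on $[0,1]\times\cO$, with bounded
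derivatives of every order. They take values in $L^2$, in the bounded operators
$H^2\to L^2$, and in the bounded operators on $H^2$ and on $L^2$, respectively. Apart from the terms containing $K$, they are $\G$-equivariant.

\begin{Lemma}\label{l:range}
Let $u\in\cO$ be smooth, $0\le\e\le1$ and $\rho\geq1$.
\begin{description}
\item{(i)} We can write $L=L'+L''$ and $P=P'+P''$, where $L'$ and $P'$ have range
$\rho$ and
$$
\|L''\|_{H^2\to L^2}+\|P''\|_{H^2\to H^2}\le C_s\rho^{-s}.
$$
Here $C_s$ depends only on $s$ and on a bound for $|u|_{s+8}$.
\item{(ii)} If $u=\Pi_\rho u$ and $R\geq\rho$, then
$\|(1-\Pi_R)\cF(\e,u)\|\le C_qR^4(\rho/R)^q$ for every $q$.
\end{description}
\end{Lemma}

\begin{proof}
The terms containing $K$ satisfy the estimates because the $e_i$ are smooth. Let
$X(u)$ be the equivariant part of one of the three maps. The function
$g\mapsto g\cdot X(u)=X(g\cdot u)$ on $\G$ is bounded in $C^{s+4}$ in terms of
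$|u|_{s+8}$. In case (ii) its $C^q$ norm is at most $C_q\rho^q$, by Bernstein's
inequality and the chain rule.

Expand $X(u)$ into its isotypic components under $\G$, labelled by a frequency
$m\in\Z$ and a spin $j$. Integrating by parts on $\G$, we bound the component
$(m,j)$ by $C(1+|m|+j)^{1-2k}$ times the $C^{2k}$ norm of the function above.
Summation of the tails gives (ii). It also gives (i), because by the
Clebsch--Gordan rule an operator of type $(m,j)$ has range $\max(|m|,j)$.
\end{proof}

\subsection{Non-resonant parameters}

Two absolute constants $\theta\in(0,\frac1{20})$ and $s_0\geq500/\theta$ will be
fixed in Lemma \ref{l:wall}. Let $I=[\delta/2,3\delta]$. We call \emph{admissible}
a $C^1$ family $u=u(\e)\in\cO$, $\e\in I$, of smooth invariant loops such that
\begin{equation}\label{adm}
|u-u_0-\e u_1|_4\le C_0\e^2,\qquad |\partial_\e u|_4\le C_0,\qquad
|u|_{s_0+8}\le C_0 .
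\end{equation}
In the rest of this section $u$ is admissible, $\delta$ is small in terms of $C_0$,
and
$$
R\geq\delta^{-1/\theta},\qquad \rho=R^\theta .
$$
In particular $\omega\geq1/\rho$. Constants may depend on $C_0$, but not on
$\delta$, $R$ or $u$. By \eqref{H} and \eqref{Lexp},
\begin{equation}\label{flat}
L=\e\partial_t^2+\Lambda^2+L^\flat,\qquad
\|L^\flat h\|\le C(\|\Lambda h\|+\e\|\dot h\|),\qquad
\|(\partial_\e L^\flat)h\|\le C(\|\Lambda h\|+\|\dot h\|),
\end{equation}
where $\partial_\e$ is the total derivative along the family.

Let $L_R$ be the operator $\Pi_RL$ on the real invariant loops in the image of
$\Pi_R$. Let $L_\Sigma$ be the compression of $L$ to the complex space spanned by
the sites of the strip
$$
\Sigma=\{(n,\lambda):\ |n-R/3|\le\rho^{10},\ \lambda\le R\}.
$$

\begin{Lemma}\label{l:mono}
If $h$ is a unit eigenvector of $L_R$ whose eigenvalue has modulus at most $R^{-4}$,
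then $\la(\partial_\e L)h,h\ra\le-1$.
\end{Lemma}

\begin{proof}
From \eqref{flat} we get first $\|\Lambda h\|\le C(1+\|\dot h\|)$, and then
$$
\la(\partial_\e L)h,h\ra\le-\|\dot h\|^2+C(1+\|\dot h\|).
$$
If the statement fails for a sequence $\delta\to0$, the corresponding eigenvectors
are therefore bounded in $H^1$. A subsequence converges in $L^2$ to an invariant
$h_\infty$ of norm one.

By \eqref{adm}, on a fixed smooth loop $L$ acts as $L_0+\e L_1+O(\e^2)$, where
$L_0=\cH(u_0)$ and $L_1$ preserves smoothness. Let $\eta,\zeta$ be tangent loops.
Then $P^\perp\eta$ and $P^\perp\zeta$ are $O(\e)$. By Lemma \ref{l:str} (i),
\eqref{jac} and the symmetry of $\cF'$,
$$
\la L\eta,\zeta\ra=\la\cF'P\eta,P\zeta\ra+O(\e^2)=\e\la\cJ\eta,\zeta\ra+O(\e^2).
$$
So for each invariant tangent loop $\eta$ there is a smooth invariant $\eta'$ with
$L_0\eta'=\cJ\eta-L_1\eta$, that is, $L(\eta+\e\eta')=\e\cJ\eta+O(\e^2)$.

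For each fixed smooth invariant $y$ we have
$$
\la h,Ly\ra=\la L_Rh,y\ra+\la h,L(1-\Pi_R)y\ra=O(R^{-4})=O(\e^2).
$$
In the limit, $h_\infty$ is orthogonal to all the $L_0y$ and to all the $\cJ\eta$.
Together these span the smooth invariant loops. Hence $h_\infty=0$, a
contradiction.
\end{proof}

We say that $\e$ is \emph{non-resonant at the scale $R$} if
\begin{gather}
\|L_R^{-1}\|\le2R^4,\qquad \|L_\Sigma^{-1}\|\le2\rho^{11},\label{nr1}\\
\dist\big(m\omega,\tfrac12\Z\big)\geq\frac{1}{2\rho\,(1+|m-m_*|)^{2}}
\qquad\text{for } m\in\Z,\ \ 0<|m|\le R,\ \
m_*\in\big\{0,\tfrac R3,\tfrac{2R}3\big\}.\label{nr2}
\end{gather}

\begin{Lemma}\label{l:meas}
There is a set $\mathcal B\subset I$ of measure at most $C/\rho$ such that every
$\e\in I$ at distance at most $R^{-7}$ from $I\setminus\mathcal B$ is non-resonant
at the scale $R$.
\end{Lemma}

\begin{proof}
Let $\mathcal B$ be the set where one of the inequalities \eqref{nr1}, \eqref{nr2}
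fails when the constant factor $2$ in it is replaced by $1$. By \eqref{flat} we have
$\|(\partial_\e L)\Pi_R\|\le CR^2$, and also $d\omega/d\e\le\rho$. This proves the
assertion about nearby points.

The ordered eigenvalues of a $C^1$ family of Hermitian matrices are Lipschitz. At
almost every point the derivative of each of them equals
$\la(\partial_\e L)h,h\ra$, for some unit eigenvector $h$. By Lemma \ref{l:mono},
each of the $O(R^3)$ eigenvalues of $L_R$ lies in $(-R^{-4},R^{-4})$ only for $\e$ in
a set of measure at most $2R^{-4}$.

On the strip, \eqref{flat} gives $\partial_\e L_\Sigma\le-R^2/20$. So each of the
$O(\rho^{10}R^2)$ eigenvalues of $L_\Sigma$ lies in $(-\rho^{-11},\rho^{-11})$ only
on a set of measure $O(\rho^{-11}R^{-2})$.

Finally, for $m\neq0$ the set of $\omega\in[0,1]$ with
$\dist(m\omega,\frac12\Z)<\kappa$ has measure at most $4\kappa$. Summing all these
contributions we obtain $\meas\mathcal B\le C/\rho$.
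\end{proof}

\subsection{A wall in Fourier space}

The next lemma is the main estimate of the paper.

\begin{Lemma}\label{l:wall}
The constants $\theta$ and $s_0$ can be chosen so that the following holds. Let $\e$
be non-resonant at the scale $R$, and let $z_0=(n_0,\lambda_0)$ be a site with
$n_0\geq0$ and $\big||z_0|-R/3\big|\le\frac12\rho^{10}$. Let $\chi_j$ be the
projection onto the sites at distance at most $j\rho^8$ from $z_0$. Then every
complex $h$ with $h=\chi_{10}h$ satisfies
\begin{equation}\label{local}
\|\pi_{z_0}h\|\le C\rho^{-9}\|h\|+R\,\|\chi_9Lh\| .
\end{equation}
\end{Lemma}

\begin{proof}
Suppose first that $|\lambda_0-\omega n_0|\geq\rho^9$. Put
$\mu=\lambda_0+\omega n_0$, so that $\mu\geq R/4\rho$. Then
$|\lambda_0^2-\e n_0^2|\geq\rho^9\mu$, while $\|L^\flat h\|\le C\mu\|h\|$ by
\eqref{flat}. Applying $\pi_{z_0}$ to $Lh$ we obtain \eqref{local}.

From now on let $|\lambda_0-\omega n_0|<\rho^9$. Then $|z_0|=n_0$, and the sites of
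$\chi_{10}$ lie in $\Sigma$. Set
$$
\hbar=\frac1{2\omega n_0},\qquad\text{so that}\qquad
\frac1R\le\hbar\le\frac{2\rho}R .
$$
In this proof $O(\hbar^j)$ denotes a quantity of norm at most $C\rho^c\hbar^j$, where
$c$ is an absolute constant, independent of $\theta$ and $s_0$. Since
$\rho^{-s_0}\le R^{-500}$, Lemma \ref{l:range} gives $L''\chi_{10}=O(\hbar^2)$.

For a bounded operator $X$ we define its components by
$$
X_{m,k}=\sum_z\pi_{z+(m,k)}X\pi_z,\qquad (m,k)\in\Z\times\tfrac12\Z .
$$
They are the Fourier coefficients of the family of conjugates of $X$ by
$e^{i(\sigma'\sn+\sigma\Lambda)}$, $\sigma'\in[0,2\pi]$, $\sigma\in[0,4\pi]$. The
\emph{Higgs block} of $X$ is its compression to $E\oplus\bar E$.

\medskip\noindent
\emph{Step 1: reduction to an operator of first order.}
On $E\oplus\bar E$, up to multiplication operators,
$$
\e D_t^2+D_A^*D_A=\Lambda^2-\e\sn^2
+Q\big(2\e A_0\sn+i(A\cdot\nabla+\nabla\cdot A)\big).
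$$
Let $A^\rho=\Pi_\rho A$ and $A_0^\rho=\Pi_\rho A_0$. Fix a real function
$\varphi\in C_c^\infty(0,\infty)$ equal to $1$ near $\frac12$, and define
$$
b=\varphi(\hbar\Lambda)\Big(\omega A_0^\rho
+i\hbar\,(A^\rho\cdot\nabla+\nabla\cdot A^\rho)\Big)\varphi(\hbar\Lambda)
\quad\text{on }E\oplus\bar E,\qquad b=0\quad\text{on forms}.
$$
The operator $b$ is bounded and self-adjoint, has range $\rho$, and commutes with $Q$.
Its average $\bar b=b_{0,0}$ commutes with $\sn$, $\Lambda$ and $Q$.

We use the standard pseudodifferential calculus, see \cite[Chapters VIII and XII]{ta}.
The operator $\Lambda$ has order one and principal symbol $|\xi|$, and
$\varphi(\hbar\Lambda)$ is bounded in the class of order zero, uniformly in $\hbar$.
By Egorov's theorem, conjugation by $e^{i\sigma\Lambda}$ on a line bundle preserves
this class and transports the principal symbol along the geodesic flow. Hence, for
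fixed $t$, each $b_{m,k}$ has order zero and is diagonal on $E\oplus\bar E$, with the
same principal symbol on the two summands. A commutator with such an operator lowers
the order by one. Moreover $b_{m,k}$ is supported where $\Lambda$ is comparable to
$1/\hbar$. Therefore, for any components $b',b''$ of $b$ and any smooth bundle map $w$
of $E\oplus\bar E$,
\begin{equation}\label{comm}
\|[b',b'']\|\le C\hbar,\qquad \|[\bar b,[b',b'']]\|\le C\hbar^2,\qquad
\|\chi_{10}[\bar b,w]\chi_{10}\|\le C\hbar .
\end{equation}
These bounds involve only a fixed number $r_0$ of derivatives of $A^\rho$,
$A_0^\rho$ and $w$. We take $s_0\geq r_0+2$, so that they are uniform by \eqref{adm}.

Now put
$$
H_0=\Lambda-\omega\sn,\qquad
W=\chi_{10}\big(L-\hbar^{-1}(H_0+Qb)\big)\chi_{10},\qquad H=H_0+Qb+\hbar W .
$$
By construction $\chi_{10}H\chi_{10}=\hbar\,\chi_{10}L\chi_{10}$, and $W$ has range
$\rho$ up to $O(\hbar^2)$. We claim that
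\begin{equation}\label{W}
W=O(1),\qquad\text{and the Higgs block of }[\bar b,W]\text{ is }O(\hbar).
\end{equation}
To see this we go through the terms of \eqref{Lexp}, compressed by $\chi_{10}$. First,
$$
\Lambda^2-\e\sn^2=\hbar^{-1}H_0+(\Lambda-\omega n_0)^2-\e(\sn-n_0)^2 ,
$$
and the last two terms are $O(1)$ and commute with $\bar b$. Next,
$\varphi(\hbar\Lambda)\chi_{10}=\chi_{10}$ and $2\e n_0=\omega/\hbar$. So the terms of
first order are equal to $\hbar^{-1}Qb+2\e QA_0(\sn-n_0)$, up to an error $O(\hbar)$
due to the truncation of $A$ and $A_0$. The term $2\e QA_0(\sn-n_0)$ and the
multiplication operators satisfy \eqref{W} by \eqref{comm}. The terms $B^*GB$ and $K$
are $O(\hbar)$. Finally, $\cD G$ gains one space derivative, and its Higgs component
$i\phi G$ gains two. Since $\partial_t\chi_{10}=O(\hbar^{-1})$, we have
$\chi_{10}Y\chi_{10}=O(1)$, with a Higgs block which is $O(\hbar)$. The same holds for
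$Y^*$, and \eqref{W} follows.

\medskip\noindent
\emph{Step 2: averaging.}
We have $[H_0,b_{m,k}]=(k-\omega m)b_{m,k}$. Define
$$
S=-Q\sum_{(m,k)\neq(0,0)}\frac{b_{m,k}}{k-\omega m},\qquad\text{so that}\qquad
[H_0,S]=Q(\bar b-b).
$$
The operator $S$ is skew-adjoint and has range $\rho$. The sum has $O(\rho^2)$ terms,
so $\|S\|\le C\rho^5$ by \eqref{nr2}. We truncate the exponential series after $\rho^6$
terms, and see that the unitary operators $e^{\sigma S}$, $|\sigma|\le1$, have range
$\rho^7$ up to an error $O(\hbar^2)$. By \eqref{comm},
$\|[\bar b,e^{\sigma S}]\|\le\|[\bar b,S]\|=O(\hbar)$.

Let $b_\sigma=\sigma b+(1-\sigma)\bar b$. Differentiating
$e^{-\sigma S}(H_0+Qb_\sigma)e^{\sigma S}$ in $\sigma$, we obtain
$$
H':=e^{-S}He^{S}=H_1+\hbar W',\qquad H_1=H_0+Q\bar b,
$$
where
$$
W'=e^{-S}We^{S}+\hbar^{-1}\int_0^1e^{-\sigma S}\,Q[b_\sigma,S]\,e^{\sigma S}\,d\sigma .
$$
By \eqref{comm} and \eqref{W}, $W'$ also satisfies \eqref{W}. Furthermore
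$W'=W''+O(\hbar^2)$, where $W''$ has range $\rho^8$ and satisfies \eqref{W}. Note that
$H_1$ commutes with $\sn$, $\Lambda$ and $Q$.

\medskip\noindent
\emph{Step 3: elimination of the remaining coupling.}
We claim that there are operators $X_i=\chi_3X_i\chi_3=O(1)$, $i=1,2$, such that
\begin{equation}\label{hom}
[W'',\chi_2]=H_1X_1-X_2H_1+O(\hbar).
\end{equation}
The left hand side is a sum of $O(\rho^{16})$ operators $U=\chi_3U\chi_3=O(1)$. Each
of them is a component of index $(m,k)\neq(0,0)$, with $|m|,|k|\le\rho^8$, which maps
the summand $Q=q'$ to the summand $Q=q$. If $q,q'\neq0$, then $[\bar b,U]=O(\hbar)$.
It is enough to treat one such $U$.

If $q=0$ or $q'=0$, we use that $H_1=H_0$ on forms. By \eqref{nr2} with $m_*=R/3$ we
have $H_0^{-1}\chi_3=O(1)$. We take $X_1=H_0^{-1}U$ and $X_2=0$ if $q=0$. Otherwise we
take $X_1=0$ and $X_2=-UH_0^{-1}$.

If $q=q'\neq0$, then
$$
H_1U-UH_1=(k-\omega m)U+q[\bar b,U].
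$$
By \eqref{nr2} with $m_*=0$ we have $(k-\omega m)^{-1}=O(1)$. We take
$X_1=X_2=(k-\omega m)^{-1}U$.

If $q=-q'\neq0$, it is the anticommutator in which $\bar b$ cancels to leading order:
$$
H_1U+UH_1=Uf+q[\bar b,U],\qquad f=2\Lambda+k-\omega(2\sn+m).
$$
The operator $f$ commutes with $H_1$. By \eqref{nr2} with $m_*=2R/3$ we have
$f^{-1}\chi_3=O(1)$. We take $X_1=-X_2=Uf^{-1}$. This proves \eqref{hom}.

\medskip\noindent
\emph{Step 4: conclusion.}
Normalize $h$ by $\|h\|+\hbar^{-1}\|\chi_9Lh\|=1$. Then $Hh=O(1)$ and
$\chi_9Hh=O(\hbar^2)$. So $h'=e^{-S}h$ satisfies
$$
\chi_3H'h'=O(\hbar^2),\qquad\text{and hence}\qquad \chi_3H_1h'=O(\hbar).
$$
Let $g=(\chi_2-\hbar X_1)h'$, so that $g=\chi_3g$. By \eqref{hom},
$$
H'g=\chi_2H'h'+\hbar\big([W'',\chi_2]-H_1X_1\big)h'+O(\hbar^2)
=-\hbar X_2H_1h'+O(\hbar^2)=O(\hbar^2).
$$
The vector $v=\chi_4e^Sg$ differs from $e^Sg$ by $O(\hbar^2)$, and
$\chi_{10}H=O(1)$. Therefore $\chi_{10}Lv=\hbar^{-1}\chi_{10}Hv=O(\hbar)$. Also
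$(1-\chi_{10})Lv=(1-\chi_{10})L''v=O(\hbar^2)$. Since $v$ is supported in $\Sigma$, the
second inequality in \eqref{nr1} gives $v=O(\hbar)$. Consequently $g$, $\chi_2h'$ and
$\chi_1h$ are all $O(\hbar)$. We have proved that, for an absolute constant $c$,
$$
\|\pi_{z_0}h\|\le C\rho^{c}\big(\hbar\|h\|+\|\chi_9Lh\|\big).
$$
We fix $\theta=1/(c+21)$, and then an integer
$s_0\geq\max(500/\theta,\,r_0+2)$. Inequality \eqref{local} follows.
\end{proof}

\begin{Proposition}\label{p:inv}
Let $\e$ be non-resonant at the scale $R$, and set
$\Theta=\Pi_{R/3}L_R^{-1}\Pi_{R/4}$. On real invariant loops we have
$\|\Theta\|\le2R^4$ and, for every $s\geq s_0$,
$$
\|L\Theta-\Pi_{R/4}\|\le C_sR^{10-\theta s}.
$$
Here $C_s$ depends only on $s$, $C_0$ and a bound for $|u(\e)|_{s+8}$.
\end{Proposition}

\begin{proof}
Let $r=\Pi_{R/4}r$ have norm one, and let $h=L_R^{-1}r$. Then $\|h\|\le2R^4$. By Lemma
\ref{l:range}, the image under $L''$ of any Fourier truncation of $h$ has norm at most
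$\kappa:=C_sR^6\rho^{-s}$.

Let $z_0$ be as in Lemma \ref{l:wall}. Since $\chi_9Lh=0$, we have
$$
\|\chi_9L\chi_{10}h\|=\|\chi_9L''(1-\chi_{10})h\|\le\kappa .
$$
The projection $\chi_{10}$ involves $O(\rho^{16})$ sites. So \eqref{local}, applied to
$\chi_{10}h$, yields
$$
\|\pi_{z_0}h\|\le\tfrac12\max_{|z-z_0|\le10\rho^8}\|\pi_zh\|+R\kappa .
$$
Since $h$ is real, the same is true for $n_0<0$. Starting from a site of the layer
$\big||z|-R/3\big|\le\rho$, we can iterate this inequality $\lfloor\rho\rfloor$ times.
We obtain
$$
\|\pi_zh\|\le2R\kappa+2^{1-\lfloor\rho\rfloor}R^4\le CR\kappa
$$
on this layer. The part $h^\circ$ of $h$ in the layer therefore has norm at most
$CR^2\kappa$.

Now $\Pi_{R/3}Lh=r$, and $L'$ has range $\rho$. Hence
$$
L\Theta r-r=[L,\Pi_{R/3}]h=[L',\Pi_{R/3}]h^\circ+[L'',\Pi_{R/3}]h .
$$
The right hand side has norm at most $CR^4\kappa$, as required.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

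We first estimate a single Newton step. Then we iterate it, starting from the
approximate solutions of Section 3.

\subsection{The Newton step}

\begin{Lemma}\label{l:newton}
Let $u$ be admissible and let $\e$ be non-resonant at the scale $R$. Set
$r=\cF(\e,u)$ and $y=-\Pi_RP\Theta r$. Then $|y|_k\le C_kR^{k+6}\|r\|$ for all $k$. If
moreover $\|r\|\le R^{-11}$, then for every $s\geq s_0$
\begin{equation}\label{step}
\|\cF(\e,u+y)\|\le C_sR^{10-\theta s}\|r\|+CR^{20}\|r\|^2+\|(1-\Pi_{R/4})r\| ,
\end{equation}
with $C_s$ as in Proposition \ref{p:inv}.
\end{Lemma}

\begin{proof}
The bound on $y$ follows from \eqref{bern}. Let $h=-\Theta r$, so that
$\|h\|_{H^2}\le CR^6\|r\|$ and $|Ph|_0\le CR^6\|r\|$. By Lemma \ref{l:range},
$$
\|y-Ph\|_{H^2}=\|(1-\Pi_R)P''h\|_{H^2}\le C_sR^{6-\theta s}\|r\| .
$$
By Lemma \ref{l:str} (i), $\cF'Ph$ differs from $PLh$ by at most $CR^6\|r\|^2$. By
\eqref{noether} we have $Pr=r$, and so
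$$
r+PLh=P(1-\Pi_{R/4})r-P(L\Theta-\Pi_{R/4})r .
$$
The Taylor remainder of $\cF$ is at most $C|y|_4^2\le CR^{20}\|r\|^2$. We conclude by
Proposition \ref{p:inv}.
\end{proof}

\subsection{The iteration}

\begin{Proposition}\label{p:iter}
For every integer $p\geq1$ there is $\delta_p>0$ with the following property. If
$\delta\le\delta_p$, then for all $\e\in[\delta,2\delta]$ outside a set of measure at
most $\delta^p$ there is a smooth loop $u$ such that
$$
\cF(\e,u)=0,\qquad |u-u_0-\e u_1|_p\le\e .
$$
\end{Proposition}

\begin{proof}
Fix integers $s\geq\max(s_0,p)$ and $q\geq2s(p+3)/\theta$. Set
$$
\alpha=\theta/4,\qquad R_0=\delta^{-(p+3)/\theta},\qquad R_{k+1}=R_k^{1+\alpha},
$$
and let
$$
v_0=\Pi_{R_0}\sum_{j=0}^q\e^ju_j,\qquad I_0=[\delta,2\delta].
$$
We choose $C_0$, independently of $\delta$, so that $v_0$ is admissible with $C_0/2$ in
place of $C_0$, and $|v_0|_{s+8}\le C_0/2$.

We construct $C^2$ families of invariant loops $v_k=\Pi_{R_k}v_k$, defined for all
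$\e\in I$, and decreasing sets $I_k$, with the following properties.
\begin{description}
\item{(a)} On $I$ we have $1+|\partial_\e^2v_k|_4\le R_k^{50/\alpha}$ and, if $k\geq1$,
$$
|v_k-v_{k-1}|_{s+8}\le R_k^{-s/2},\qquad |\partial_\e(v_k-v_{k-1})|_4\le R_k^{-1}.
$$
\item{(b)} If $\dist(\e,I_k)\le R_{k+1}^{-7}$, then $\|\cF(\e,v_k)\|\le R_k^{-2s}$.
\item{(c)} If $k\geq1$, then $\meas(I_{k-1}\setminus I_k)\le CR_k^{-\theta}$.
\end{description}
For $k=0$ and $\delta$ small they follow from Lemma \ref{l:formal} and the smoothness of
the $u_j$. Suppose that they hold up to the index $k$. By (a), $v_k$ is admissible and
$|v_k|_{s+8}\le C_0$.

Write $R=R_{k+1}$. Let $\mathcal B$ be given by Lemma \ref{l:meas} for the family $v_k$
at the scale $R$, and set $I_{k+1}=I_k\setminus\mathcal B$. Then (c) holds. Take a smooth
function $\vartheta$ of $\e$, with values in $[0,1]$, equal to $1$ within distance
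$R^{-7}/4$ of $I_{k+1}$ and supported within distance less than $R^{-7}$. We can require
$|\vartheta^{(j)}|\le CR^{7j}$ for $j=1,2$. Define
$$
v_{k+1}=v_k+y_k,\qquad y_k=-\vartheta\,\Pi_RP\Theta\,\cF(\e,v_k),
$$
where $P$ and $\Theta$ are computed at $v_k$.

On the support of $\vartheta$ the parameter $\e$ is non-resonant, and (b) gives
$\|\cF(\e,v_k)\|\le R^{-2s+\theta s/2}$. By Lemma \ref{l:newton},
\begin{equation}\label{gain1}
|y_k|_{s+8}\le CR^{14-s+\theta s/2}\le R^{-s/2}.
\end{equation}
By Lemma \ref{l:range} (ii), the last term in \eqref{step} is smaller than any negative
power of $R$. Since $\theta s\geq500$, wherever $\vartheta=1$ we obtain
\begin{equation}\label{gain2}
\|\cF(\e,v_{k+1})\|\le CR^{-2s-2}.
\end{equation}
This proves (b), because $R_{k+2}^{-7}\le R^{-7}/4$.

For the derivatives in $\e$ a crude bound is enough. Let
$\beta=1+\sup_I|\partial_\e^2v_k|_4$. The first derivatives of $\cF$, $P$ and $L_R$ have
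norms at most $C$, $C$ and $CR^2$. Their second derivatives satisfy the same bounds
multiplied by $\beta$. Using \eqref{nr1} and \eqref{bern} we find
$|\partial_\e^2y_k|_4\le CR^{24}\beta$. Hence
$$
1+|\partial_\e^2v_{k+1}|_4\le R^{25}R_k^{50/\alpha}\le R^{50/\alpha},
$$
and the same bound holds for $|\partial_\e^2y_k|_4$. The function $y_k$ has compact support
in the interior of $I$. Landau's interpolation inequality and \eqref{gain1} then give
$$
|\partial_\e y_k|_4\le2\big(R^{-s/2}R^{50/\alpha}\big)^{1/2}\le R^{-1}.
$$
This proves (a) and completes the induction.

By (c), the complement of $\bigcap_kI_k$ in $I_0$ has measure at most
$CR_0^{-\theta}\le\delta^p$. For $\e\in\bigcap_kI_k$ the sequence $v_k$ converges in
$C^{s+8}$ to a zero $u$ of $\cF$, and $|u-u_0-\e u_1|_p\le C\e^2\le\e$.

It remains to show that $u$ is smooth. Suppose that $\|\cF(\e,v_k)\|=O(R_k^{-2s'})$ for
some integer $s'\geq s$. For large $k$, estimate \eqref{gain1} holds with $s'$ in place of
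$s$, so $v_k$ is bounded in $C^{s'+8}$. Then \eqref{step} applies with $s'$, and so does
\eqref{gain2}. This is the same hypothesis with $s'+1$ in place of $s'$. By induction
$v_k$ converges in every $C^{s'}$.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{t:main}.}
For $\delta=2^{-j}$ small, apply Proposition \ref{p:iter} with the largest $p\le j$ such
that $\delta\le\delta_p$. This $p$ tends to infinity with $j$. We obtain zeros $u$ of
$\cF$ for all small $\e$ outside a set whose intersection with $(0,\delta]$ has measure
$O(\delta^p)$ for every $p$. They satisfy $|u-u_0|_k=O(\e)$ for every $k$. By Lemma
\ref{l:pen} they solve \eqref{Pe}. The theorem follows by setting $T=2\pi/\sqrt\e$ and
including a bounded interval of periods in $\mathcal E$. \qed

\section{Symmetric geodesics}

In this section we verify the condition of Definition \ref{d:nd} for the geodesics of
Theorem \ref{t:sym}. The point is that they are one-dimensional components of a fixed
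point set.

\medskip\noindent
\emph{Proof of Theorem \ref{t:sym}.}
For $x\in\partial\mathcal C$ let $D(x)=\sum_{g\in\Gamma_0^+}[gx]$. This divisor has degree
$N$. It is $\Gamma_0$-invariant, because $x$ is fixed by a reflection in $\Gamma_0$. Since
$\mathcal C$ is a fundamental domain, $D$ is a continuous injective map of the circle
$\partial\mathcal C$ into the fixed point set $M^{\Gamma_0}$. The components of
$M^{\Gamma_0}$ are compact totally geodesic submanifolds of $M$.

Let $x$ be interior to an edge of $\mathcal C$. Then $D(x)$ consists of $N$ distinct
points. An invariant divisor close to $D(x)$ has exactly one point close to $x$. This point
must lie on the mirror through $x$, and it determines the others. So the component which
contains $D(\partial\mathcal C)$ has dimension one. It is therefore a simple closed
geodesic, and it coincides with $D(\partial\mathcal C)$. Let $\gamma$ be this geodesic,
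traversed twice with constant speed. An invariant Jacobi field along $\gamma$ is tangent to
$M^{\Gamma_0}$, so it has the form $f\dot\gamma$ with $\ddot f=0$. If it is periodic, $f$
is constant.

We still need an invariant closed lift. Choose $(A_*,\phi_*)\in\hat M$ over $\gamma(0)$,
and let $\Gamma$ be the group of the symmetries which cover elements of $\Gamma_0$ and fix
$(A_*,\phi_*)$. Symmetries preserve the condition $d^*A=0$, and constant phases act simply
transitively on the fibres of $\hat M$. Hence $\Gamma$ is isomorphic to $\Gamma_0$.

Let $u_0$ be the lift of $\gamma$ to $\hat M$ which starts at $(A_*,\phi_*)$ and is
$L^2$-orthogonal to the fibres. By uniqueness of this lift, $u_0(t)$ is $\Gamma$-invariant
for all $t$. After one turn it reaches a point $(A_*,e^{i\sigma}\phi_*)$. This point is
fixed by an antilinear element of $\Gamma$, so $e^{2i\sigma}=1$. Thus $u_0$ closes up
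smoothly after two turns. The geodesic $\gamma$ is non-degenerate, and Theorem
\ref{t:main} applies. \qed

\end{document}
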